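# Hydrodynamic damping of trapped Bose gases from the kinetic equation

Claude

*Autonomous unpublished manuscript*

## Abstract

Nikuni and Griffin expressed the damping of a hydrodynamic mode of a trapped Bose gas as a dissipation integral, cut off by hand in the dilute tail of the cloud. We derive the damping from the linearized Uehling–Uhlenbeck equation itself, including the Hartree–Fock mean field, with no imposed cutoff or closure. We treat modes of any angular momentum and radial order above $T_{\rm BEC}$, in a spherical trap growing as $r^\alpha$, at small Knudsen number $\varepsilon$. For $\alpha>1$ we prove that the solution approaches a single damped exponential, uniformly in time, and that the cutoff formula gives its exact leading rate. This rate exceeds $\varepsilon$ by a power of $\ln(1/\varepsilon)$ in a harmonic trap, and generally by a stretched exponential of $\ln(1/\varepsilon)$ in other traps. For $\alpha=1$ the damping is anomalous: up to an explicit logarithm it scales as $\varepsilon^\gamma$, with $\gamma=(1-12\omega^2/5)^{1/2}$. We also show that the mean field damps the monopole mode of an isotropic harmonic trap.

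## I. INTRODUCTION

The damping of collective oscillations is a standard probe of transport in trapped gases. Griffin, Wu and Stringari [1] derived the undamped hydrodynamic equations above $T_{\rm BEC}$, whose solutions in harmonic traps were studied further in Refs. [2]. Nikuni and Griffin (NG) [3] added viscosity and heat conduction. Since the viscosity of a dilute gas does not vanish with the density, the resulting damping integral usually diverges. Kavoulakis, Pethick and Smith [4] cut it off at unit optical depth. For the lowest modes of a harmonic trap they found a factor $[\ln(1/\varepsilon)]^{3/2}$, which they expected to be asymptotically exact. NG built this cutoff into their equations and left a kinetic treatment of the tail as an open problem.

Later work used moment or variational closures [5], or frequency-dependent transport coefficients [6]. These calculations concern harmonic traps and do not control the error made in the tail. Mathematical work has established relaxation at fixed Knudsen number. It is exponential when the collision rate is uniform in space [7], and algebraic bounds hold in anharmonic traps with the true density-dependent rate [8]. Neither result gives the damping of a mode as $\varepsilon\to0$. In atmospheric physics, Yanowitch [9] showed from the Navier–Stokes equations that a small viscosity produces an absorbing layer at great height. This is the fluid counterpart of the effect found below for a linear trap.

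In this paper we determine the damping directly from the kinetic equation. With $\mathcal L=\ln(1/\varepsilon)$, $\omega$ the mode frequency and $\ell$ its angular momentum, the results are as follows.

| Trap | Damping rate as $\varepsilon\to0$ | Equation |
|---|---|---|
| $\alpha=1$ | of order $\varepsilon^{\gamma}\mathcal L^{2/(5\gamma)}$ | (40) |
| $1<\alpha<2$ | $\varepsilon\exp[(c+o(1))\mathcal L^{(2-\alpha)/\alpha}]$ | (31) |
| harmonic | $c\,\varepsilon\,\mathcal L^{\nu+1/2}$, with $5\nu=3\omega^2+2\ell(\ell+1)/\omega^2-7$ | (33) |
| $\alpha>2$, $\ell\ge1$ | $\varepsilon\exp[(c+o(1))\mathcal L^{(\alpha-2)/\alpha}]$ | (32) |
| $\alpha>2$, $\ell=0$ | $c\,\varepsilon$ | (9) |

Section II sets up the kinetic equation, and Section III describes the undamped modes far from the center. In Section IV we prove the damping law for $\alpha>1$. Section V treats the linear trap, and Section VI contains concluding remarks. The Appendix solves the hydrodynamic equations with sources.

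## II. THE LINEARIZED KINETIC EQUATION

### A. Energy balance

We measure energies in units of $k_BT$ and velocities in units of the thermal velocity, and absorb phase-space constants into the unit of density. The trap $U_0$ is smooth and spherically symmetric, and equals $r^\alpha/\alpha$ beyond some radius, with $\alpha\ge1$. The equilibrium distribution is
$$f=(e^{E-\mu}-1)^{-1},\qquad E=v^2/2+U,\qquad U=U_0+2gn,\qquad g\ge0 .$$
Here $n=\int f\,d\mathbf v$, and the kinetic pressure is $P=\int f\,(v^2/3)\,d\mathbf v$. Above $T_{\rm BEC}$ the fugacity satisfies $z=e^{\mu-U}\le z_{\max}<1$.

Put $M=f(1+f)$ and write the perturbation as $\delta f=M(\psi-2g\,\delta n)=MN\psi$. The kinetic equation of NG becomes
$$N\partial_t\psi+\mathcal T\psi+\varepsilon^{-1}\hat L\psi=0,\tag{1}$$
where
$$\mathcal T=\mathbf v\cdot\nabla-\nabla U\cdot\nabla_v,\qquad N\psi=\psi-\frac{2g\int M\psi\,d\mathbf v}{1+2g\int M\,d\mathbf v}.$$
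Let $(\psi,\psi')_x=\int M\bar\psi\psi'\,d\mathbf v$, and let $\langle\psi,\psi'\rangle$ be its integral over space. The $s$-wave collision operator is defined by
$$(\psi,\hat L\psi)_x=\frac14\int d\mathbf v\,d\mathbf v_2\,d\Omega\,|\mathbf v-\mathbf v_2|\,ff_2(1+f_3)(1+f_4)\,|\psi+\psi_2-\psi_3-\psi_4|^2 .\tag{2}$$
The parameter $\varepsilon$ is proportional to the central mean free path divided by the size of the cloud. The limit $\varepsilon\to0$ means enlarging the trap at fixed temperature, chemical potential and scattering length.

We write $A\lesssim B$ for $A\le CB$ with $C$ independent of $\varepsilon$, and $A\asymp B$ if this holds both ways. Constants may depend on the equilibrium and on the mode. The notation $A\simeq B$ means $A/B\to1$.

Let $\mathcal P$ be the orthogonal projection, at each point, onto $1,\mathbf v,v^2$. We call functions in its range hydrodynamic. The operator $\mathcal T$ is skew-adjoint. The operator $N$ is bounded, positive and invertible, commutes with $\mathcal P$, and equals $1$ on the range of $1-\mathcal P$.

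We use two facts about classical hard spheres [10]. The collision form is bounded above and below by multiples of $\int(1+v)|\psi_\perp|^2e^{-v^2/2}d\mathbf v$, where $\psi_\perp$ is the part orthogonal to $1,\mathbf v,v^2$. Also, the operator is the collision frequency plus integral terms that are separately bounded. Both facts carry over, because $M\asymp ze^{-v^2/2}$ and the weight in (2) is comparable to $z^2$ times the classical weight. Hence (1) defines a contraction semigroup in the norm $\|\psi\|^2=\langle\psi,N\psi\rangle$, with
$$\tfrac12\frac{d}{dt}\|\psi\|^2=-\mathcal D(\psi),\qquad \mathcal D(\psi)=\varepsilon^{-1}\langle\psi,\hat L\psi\rangle .\tag{3}$$

For $\mathcal PR=0$ define $\|R\|_*^2=\varepsilon\langle R,\hat L^{-1}R\rangle$. Let $|\psi|_r^2$ be the integral of $(1+v)|\psi|^2e^{-v^2/2}$ over velocities and over directions in space at radius $r$. The same comparison gives
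$$|\langle R,\psi\rangle|\le\|R\|_*\mathcal D(\psi)^{1/2},\qquad \|R\|_*^2\lesssim\varepsilon\int|R|_r^2\,r^2dr,$$
$$\|\varepsilon^{-1}\hat L\psi\|_*^2=\mathcal D(\psi)\lesssim\varepsilon^{-1}\int n^2|\psi|_r^2\,r^2dr.\tag{4}$$
These bounds hold however rare collisions are. The bound on $\|R\|_*$ contains no factor of the density, which is the source of the divergence in the tail.

### B. The transport coefficients

For a hydrodynamic function $h=a+\mathbf u\cdot\mathbf v+\theta v^2/2$ one has
$$b\equiv(1-\mathcal P)\mathcal Th=D_{\mu\nu}v_\mu v_\nu+\Big(\frac{v^2}2-\frac{5P}{2n}\Big)\mathbf v\cdot\nabla\theta,\tag{5}$$
where $D$ is the symmetric traceless part of $\nabla\mathbf u$. The exact Chapman–Enskog viscosity and thermal conductivity are $\varepsilon\eta(z)$ and $\varepsilon\kappa(z)$, defined by
$$(b,\hat L^{-1}b)_x=2\eta|D|^2+\kappa|\nabla\theta|^2 .\tag{6}$$

Let $b_J$ be the Galerkin approximation to $\hat L^{-1}b$ among polynomials in $\mathbf v$ of degree at most $J$ that are annihilated by $\mathcal P$. It defines coefficients $\eta_J,\kappa_J$ through $(b,b_J)_x=2\eta_J|D|^2+\kappa_J|\nabla\theta|^2$. The case $J=3$ is the approximation used by NG. Galerkin orthogonality gives
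$$\big(b-\hat Lb_J,\hat L^{-1}(b-\hat Lb_J)\big)_x=2(\eta-\eta_J)|D|^2+(\kappa-\kappa_J)|\nabla\theta|^2 .\tag{7}$$

After the factors $z$ and $z^2$ are removed from the two weights, their ratios at nearby fugacities are uniformly close to one. All these coefficients are therefore positive and continuous on $0\le z\le z_{\max}$. The coefficients of the finite-dimensional solution $zb_J$ are smooth in $z$ there.

Polynomials are dense, so $\eta_J\uparrow\eta$ and $\kappa_J\uparrow\kappa$. By Dini's theorem, the largest relative error $\delta_J$ in $\eta_J$ and $\kappa_J$ tends to zero.

## III. UNDAMPED NORMAL MODES

### A. Hydrodynamic equations with sources

Let $B=\mathcal T-i\omega N$ with $\omega>0$, and consider $\mathcal PBh=S$ for hydrodynamic $h$ and $S$. Define
$$\mathbf u=-i\omega\boldsymbol\xi,\qquad\delta n=\int MNh\,d\mathbf v,\qquad\delta p=\int Mh\,\frac{v^2}3\,d\mathbf v .$$
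The total pressure $p=P+gn^2$ obeys $\nabla p=-n\nabla U_0$, and the bulk modulus is $K=\frac53P+2gn^2$. Taking moments gives
$$\begin{aligned}\delta n+\nabla\cdot(n\boldsymbol\xi)&=S_n,\\ \delta p+\boldsymbol\xi\cdot\nabla p+K\nabla\cdot\boldsymbol\xi&=S_p,\\ -\omega^2n\boldsymbol\xi+\nabla\delta p+\delta n\nabla U_0&=\mathbf F.\end{aligned}\tag{8}$$
Here $S_n$, $S_p$ and $\mathbf F$ are the moments of $MS$ with $i/\omega$, $(i/\omega)(v^2/3+2gn)$ and $\mathbf v$.

A *normal mode* is a smooth solution $\varphi$ with $S=0$ and $\|\varphi\|=1$. From now on $b=B\varphi$ denotes (5) for this mode. We associate with it the rate
$$\Gamma=\varepsilon I(r_0),\qquad I(r)=\int_{|\mathbf x|<r}\big(2\eta|D|^2+\kappa|\nabla\theta|^2\big)d\mathbf x,\qquad n(r_0)=\varepsilon .\tag{9}$$
The mode is adiabatic, $\theta=-\frac23\nabla\cdot\boldsymbol\xi$. Skew-adjointness makes its parts even and odd in $\mathbf v$ equal in norm, so $2\int n|\mathbf u|^2d\mathbf x=1$. Thus (9) is the cutoff formula of Refs. [3,4] with the exact transport coefficients. At this stage it is only a definition.

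All our operations commute with rotations and reflections. We therefore work with one normalized spherical harmonic $Y$ of degree $\ell$, and put $\Lambda=\ell(\ell+1)$. Scalars are proportional to $Y$, and $\boldsymbol\xi=\xi_rY\hat{\mathbf r}+\xi_h\,r\nabla Y$, with the same decomposition for $\mathbf F$. The horizontal components are absent for $\ell=0$.

Fix a large radius $r_*$. For $r\ge r_*$ we use variables familiar from stellar pulsation theory [11]:
$$q=U_0'=r^{\alpha-1},\qquad y=U_0(r),\qquad X=q\xi_r,\qquad Z=\frac{\delta p}n-X,\qquad\beta=\frac{\Lambda}{\omega^2r^2}.$$
Since $n\asymp e^{-y}$, the variable $y$ counts scale heights. The horizontal equation gives $\omega^2\xi_h=(X+Z)/r-F_h/n$, and the second of Eqs. (8) gives $K\nabla\cdot\boldsymbol\xi=S_p-nZ$. What remains is
$$\frac{dX}{dy}=a_{11}X+a_{12}Z+s_1,\qquad\frac{dZ}{dy}=a_{21}X+a_{22}Z+s_2,\tag{10}$$
with
$$\begin{aligned}a_{11}&=\beta+\frac{\alpha-3}{rq},&a_{12}&=\beta-\frac nK,&s_1&=\frac{S_p}K-\frac{\Lambda F_h}{\omega^2nr},\\ a_{21}&=\frac{\omega^2}{q^2}+\frac{3-\alpha}{rq}-\beta,&a_{22}&=-\frac{n'}{nq}-\beta,&s_2&=\frac{F_r}{nq}-\frac{S_n}n+\frac{\Lambda F_h}{\omega^2nr}.\end{aligned}\tag{11}$$
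In the tail $n/K=3/5+O(n)$ and $-n'/(nq)=1+O(n)$, and all $y$-derivatives of the corrections are $O(n)$.

For hydrodynamic $h_1,h_2$ on a ball or shell, integration by parts gives
$$\langle h_1,Bh_2\rangle+\langle Bh_1,h_2\rangle=[\mathcal W],\qquad\mathcal W(h_1,h_2)=i\omega r^2\big(\bar\xi_{1r}\,\delta p_2-\overline{\delta p}_1\,\xi_{2r}\big),\tag{12}$$
where the bracket is the outer minus the inner boundary value.

### B. The tail of a mode for $\alpha>1$

The small parameter in the tail is $\sigma$, defined by
$$\sigma^2=\frac1{q^2}+\frac1{rq}+\frac\Lambda{r^2}.\tag{13}$$
The quantities $a_{11},a_{21},\beta$ are $O(\sigma^2)$, and their $y$-derivatives are $O(\sigma^4)$.

Without sources, $\rho=Z/X$ obeys a Riccati equation. One solution is given by
$$\rho(y)=-\int_y^\infty e^{y-y'}\big[a_{21}+(a_{22}-a_{11}-1)\rho-a_{12}\rho^2\big]dy' .\tag{14}$$
For large $r_*$ the right side is a contraction on functions with $|\rho|\le C\sigma^2$. Hence $\rho=-a_{21}+O(\sigma^4)$, the differential equation gives $d\rho/dy=O(\sigma^4)$, and
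$$\frac{d\ln X}{dy}=\frac25\beta+\frac{3\omega^2}{5q^2}+\frac{2(\alpha-3)}{5rq}+O(\sigma^4).\tag{15}$$
For any independent solution, $Z-\rho X$ grows as $e^{(1+o(1))y}$, which is not normalizable. So (15) describes the mode, and we may take $X>0$. It follows that
$$\ln X=o(y),\qquad X(r)\lesssim(r'/r)^CX(r')\quad(r_*\le r\le r').\tag{16}$$
By (10), all $y$-derivatives of $X$ and $Z$ are $O(X)$.

The angular integral of the strain is
$$\int|D|^2d\Omega=\omega^2\Big[\tfrac23e_1^2+\tfrac12\Lambda e_2^2+\tfrac12\Lambda(\Lambda-2)e_3^2\Big],\qquad e_3=\frac{\xi_h}r\simeq\frac X{\omega^2r^2},$$
where (10) and (15) give
$$\begin{aligned}e_1&=\xi_r'-\frac{\xi_r}r+\frac{\Lambda\xi_h}{2r}=X\Big[\frac{3\omega^2}{5q^2}-\frac{3\alpha+6}{5rq}+\frac9{10}\beta+O(\sigma^4)\Big],\\ e_2&=\xi_h'-\frac{\xi_h}r+\frac{\xi_r}r=\frac{qX}{\omega^2r}\Big[\frac25\beta+\frac{8\omega^2}{5q^2}+\frac{2\alpha-16}{5rq}+O(\sigma^4)\Big].\end{aligned}\tag{17}$$
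Also $\theta=\frac23(n/K)Z=O(\sigma^2X)$ and $d\theta/dy=O(\sigma^4X)$. With $m(r)=q\sigma^3X$, we obtain
$$|\varphi|_r\lesssim X,\qquad|b|_r\lesssim m,\qquad|\nabla\theta|\lesssim\sigma m .\tag{18}$$

For $\alpha=2$ we now exclude the pairs $(\ell,\omega)=(1,1)$ and $(0,2)$. In a harmonic trap these are the center-of-mass mode and Boltzmann's breathing mode. They have $b=0$ and solve (1) exactly. For all other modes we claim that, at large $r$,
$$m^2r^2/q\lesssim\sigma^2I(r).\tag{19}$$
This says that one scale height contributes only a fraction $O(\sigma^2)$ of the dissipation integral.

To prove (19), we first read off the following from (17).

- For $\alpha<2$, $|e_1|\asymp m$.
- For $\alpha>2$ and $\ell\ge1$, $|e_2|\asymp m$.
- For $\alpha=2$ and $\ell\ge2$, $|e_3|\asymp m$.
- For $\alpha=2$ and $\ell=1$, the leading term of $e_1$ vanishes only at $\omega^2=1,3$, and that of $e_2$ only at $\omega^2=1,\frac12$. For $\ell=0$, the leading term of $e_1$ vanishes only at $\omega^2=4$.

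In each of these cases $\int|D|^2d\Omega\asymp m^2$. By (15), $r,q,\sigma,X$ change only by bounded factors over an interval of $y$ of length $c\sigma^{-2}$, for small $c$. Integrating over this interval gives (19).

In the remaining case, $\alpha>2$ and $\ell=0$, we have $X\asymp r^{2(\alpha-3)/5}$ and $|e_1|\asymp X/(rq)$. Then $I$ converges to a positive limit, while $m^2r^2/(q\sigma^2)\asymp r^{-(\alpha+7)/5}$. So (19) holds again.

## IV. HYDRODYNAMIC DAMPING OF NORMAL MODES

In this section $\alpha>1$. We construct an approximate solution of (1) and bound its error by an energy estimate, the usual strategy for fluid limits [12]. The difficulty is to end the approximate solution in the tail. A spatial cutoff of $\varphi$ leaves a remainder of size $qX$, much larger than $b$. We instead cut off in the single-particle energy, which free streaming conserves.

### A. An approximate solution

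A subscript $0$ denotes values at $r_0$. Fix $J$ with $\delta_J<1/2$ and a large number $H$, and put $j=H\ln r_0$. Let $\Theta$ be a smooth decreasing step, equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. Define
$$\zeta=\Theta(y-y_0+j+1),\qquad\chi=1-[1-\Theta(y-y_0-j)]\,[1-\Theta(E-y_0-3j-2)].\tag{20}$$
Thus $\varepsilon/n\lesssim r_0^{-H}$ wherever $\zeta\ne0$, and $n/\varepsilon\lesssim r_0^{-H}$ wherever $\chi\ne1$. The function $\chi$ vanishes beyond $y_c=y_0+3j+3$, and we call the corresponding radius $r_c$.

We call $y_0-j-1\le y\le y_c$ the *layer*. Since $j\sigma_0^2\to0$, the quantities $r,q,\sigma,X,m$ are comparable there to their values at $r_0$. By (18) and (19), the layer contributes only $O(j\sigma_0^2)I(r_0)$ to $I$.

We write $\Delta=r_0^{C-H}$, where $C$ may change from line to line but does not depend on $H$ or $J$. We choose $H$ so large that every occurrence of $\Delta$ tends to zero. In the estimates below, $X$ is read as $1$ for $r<r_*$. Equations (16), (18) and (19) give
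$$X(r)\lesssim r_0^CX_0\quad(r\le r_c),\qquad\Gamma\gtrsim\varepsilon r_0^{-C}X_0^2,\qquad\Gamma=\varepsilon^{1+o(1)}.\tag{21}$$
By (4), a remainder supported in $r\le r_c$ with $|R|_r\lesssim\Delta X$ therefore has $\|R\|_*^2\lesssim\Delta\Gamma$.

The approximate solution is $e^{-i\omega t-\lambda t}\Phi$, with
$$\Phi=\chi\varphi+k+h,\qquad k=-\varepsilon\zeta b_J .\tag{22}$$
The hydrodynamic function $h$ and the number $\lambda$ are chosen below. Since $zb_J$ is a polynomial in $\mathbf v$ whose coefficients depend smoothly on $z$, we have $|k|_r+|Bk|_r\lesssim(\varepsilon/n)r_0^CX\lesssim\Delta X$. For the first term of (22),
$$B(\chi\varphi)=\chi b+G,\qquad G=(\mathcal T\chi)\varphi+i\omega(\chi N-N\chi)\varphi .\tag{23}$$
Because $\mathcal TE=0$, the function $\mathcal T\chi$ is supported where $y_0+j\le y\le y_0+j+1$ and $v^2/2\ge2j$. The Gaussian weight makes this contribution $O(\Delta X)$. The commutator is $O(nX)$. Thus $G$ is supported in the layer and $|G|_r\lesssim\Delta X$.

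We choose $h$ so that the conservation laws hold exactly:
$$\mathcal PBh=S\equiv\lambda\zeta N\varphi-\mathcal P\big(\mathcal Tk+\chi b+G\big).\tag{24}$$
The Appendix shows that there is a smooth solution vanishing for $r\ge r_c$, provided $\langle\varphi,S\rangle=0$. Since $B$ is skew and $(b,\varphi)_x=0$, this condition reads
$$\lambda\langle\varphi,\zeta N\varphi\rangle=\varepsilon\int\zeta\big(2\eta_J|D|^2+\kappa_J|\nabla\theta|^2\big)d\mathbf x+\langle b,(1-\chi)\varphi\rangle .$$
The last term comes only from the part of the layer where $n\lesssim\varepsilon r_0^{-H}$, so it is $O(\Delta\Gamma)$. The factor multiplying $\lambda$ tends to $1$. Hence
$$|\lambda-\Gamma|\le(\delta_J+o(1))\Gamma .\tag{25}$$

To bound $h$ we need the size $s$ of the source, defined in (A1). The terms $\lambda\zeta N\varphi$, $\mathcal P\mathcal Tk$ and $\mathcal PG$ have $s\lesssim\Delta X$, since a $y$-derivative does not worsen the estimates above. On $r\le r_*$, the source and its derivatives are $O(\varepsilon+|\lambda|)$.

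The term $\mathcal P(\chi b)$ needs more care. As $\chi$ is isotropic in $\mathbf v$, the strain part of (5) has exactly zero projection. The other part gives a pure force $n\varpi(r)\nabla\theta$, where
$$\varpi=n^{-1}\int M\chi\,v_r^2\Big(\frac{v^2}2-\frac{5P}{2n}\Big)d\mathbf v .$$
This function is supported in $y_0+j\le y\le y_c$, and both $\varpi$ and $d\varpi/dy$ are bounded. The radial force contributes $O(\sigma^4X)$ to $s$. The horizontal force, present only for $\ell\ge1$, contributes $O(\sigma^2X/r)=O(\sigma^3X)$.

The quantities defined in (A2) therefore satisfy
$$c_S\lesssim j\sigma_0^3+\Delta,\qquad\bar s\lesssim\sigma_0^3X_0\min\{1,e^{(y-y_0)/2}\}+\Delta X\lesssim(\sigma_0^3+\Delta)X .$$
Inserting these in (A3) and using (19), we find
$$\|h\|\to0,\qquad\|(1-\mathcal P)\mathcal Th\|_*^2\lesssim c_S^2\Gamma+\varepsilon j\,\frac{m_0^2r_0^2}{q_0}+\Delta\Gamma=o(\Gamma).\tag{26}$$
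Also $\|k\|\lesssim\Delta$, while $\|(1-\chi)\varphi\|$ and $\|(1-\zeta)\varphi\|$ tend to zero. Consequently $\|\Phi-\varphi\|\to0$.

### B. The error estimate

By (23) and (24), $(B+\varepsilon^{-1}\hat L-\lambda N)\Phi=R_1+R_2$, where
$$\begin{aligned}R_1&=\lambda N(\zeta\varphi-\Phi),\\ R_2&=\zeta(b-\hat Lb_J)+(1-\mathcal P)\big[(\chi-\zeta)b+G+Bk+\mathcal Th\big]+\varepsilon^{-1}\hat L(\chi\varphi).\end{aligned}\tag{27}$$
We have $\|R_1\|=o(\Gamma)$ and $\mathcal PR_2=0$. The terms of $R_2$ have the following squared $*$-norms.

1. The first term gives at most $\delta_J\Gamma$, by (7).
2. The term $(\chi-\zeta)b$ is supported in the layer. It gives $O(j\sigma_0^2\Gamma)$, by (4), (18) and (19).
3. The terms $G$ and $Bk$ give $O(\Delta\Gamma)$.
4. The term $\mathcal Th$ gives $o(\Gamma)$, by (26).
5. The last term vanishes wherever $\chi$ does not depend on $\mathbf v$. Elsewhere $n\lesssim\varepsilon r_0^{-H}$, so (4) and (21) give $O(\Delta\Gamma)$.

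Thus
$$\|R_2\|_*\le(\delta_J^{1/2}+o(1))\,\Gamma^{1/2}.\tag{28}$$

Let $\psi$ solve (1) with $\psi(0)=\varphi$, and put $\psi_1=\psi-e^{-i\omega t-\lambda t}\Phi$ and $\lambda'={\rm Re}\,\lambda$. The energy balance and (4) give
$$\tfrac12\frac d{dt}\|\psi_1\|^2+\mathcal D(\psi_1)\le e^{-\lambda't}\Big(C\|R_1\|\,\|\psi_1\|+\|R_2\|_*\,\mathcal D(\psi_1)^{1/2}\Big).$$
We absorb the last term into $\mathcal D(\psi_1)$ and integrate in time:
$$\sup_t\|\psi_1\|\lesssim\|\Phi-\varphi\|+\frac{\|R_1\|}{\lambda'}+\frac{\|R_2\|_*}{\sqrt{\lambda'}} .\tag{29}$$
By (25) and (28), the upper limit of the right side as $\varepsilon\to0$ is $O(\delta_J^{1/2})$, with a constant independent of $J$. Equation (25) also gives $\sup_t|e^{-\lambda t}-e^{-\Gamma t}|\lesssim\delta_J+o(1)$. Neither $\psi$ nor $\Gamma$ depends on $J$, so we may let $J\to\infty$. This proves our first result.

**Result 1.** *Let $\alpha>1$ and let $\varphi$ be any normal mode, other than the two exceptions at $\alpha=2$. The solution of (1) with $\psi(0)=\varphi$ satisfies*
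$$\lim_{\varepsilon\to0}\ \sup_{t\ge0}\big\|\psi(t)-e^{-i\omega t-\Gamma t}\varphi\big\|=0,\tag{30}$$
*with $\Gamma$ given by (9).*

In particular, the frequency shift is $o(\Gamma)$. By (19), moving the cutoff by $O(\ln r_0)$ scale heights changes $\Gamma$ only by a factor $1+o(1)$. This includes the optical-depth cutoff $n\asymp\varepsilon q$ of Ref. [4]. The weight $(1+\omega^2\tau_{\rm coll}^2)^{-1}$ of Refs. [6], with $\tau_{\rm coll}\asymp\varepsilon/n$, differs from our step by $O(e^{-2|y-y_0|})$. It therefore gives the same leading rate.

### C. Explicit damping rates

We have $r_0^\alpha=\alpha\mathcal L+O(1)$. By (16), (18) and (19), $\ln(\Gamma/\varepsilon)=2\ln X_0+O(\ln r_0)$. Integrating the dominant term of (15) gives
$$\ln\frac\Gamma\varepsilon\simeq\frac{6\omega^2}{5(2-\alpha)}(\alpha\mathcal L)^{(2-\alpha)/\alpha}\qquad(1<\alpha<2),\tag{31}$$
$$\ln\frac\Gamma\varepsilon\simeq\frac{4\ell(\ell+1)}{5(\alpha-2)\omega^2}(\alpha\mathcal L)^{(\alpha-2)/\alpha}\qquad(\alpha>2,\ \ell\ge1).\tag{32}$$
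For $\alpha>2$ and $\ell=0$, the integral converges and $\Gamma\simeq\varepsilon I(\infty)$.

Now let $U_0=r^2/2$ everywhere. Equation (15) gives $\xi_r\simeq\xi_\infty r^\nu$, with $\nu=(3\omega^2+2\Lambda/\omega^2-7)/5$. For $\ell\ge1$ we have $\nu\ge(2\sqrt{6\Lambda}-7)/5>-\frac12$, and for $\ell=0$ we show below that $\nu\ge1$. Hence $I$ diverges, and by (18) heat conduction drops out of the leading term:
$$\Gamma\simeq\frac{\varepsilon\,\eta(0)\,\mathcal C\,\xi_\infty^2}{(2\nu+1)\int n|\boldsymbol\xi|^2d\mathbf x}\,(2\mathcal L)^{\nu+1/2},\tag{33}$$
$$\mathcal C=\frac23\Big(\nu-1+\frac\Lambda{2\omega^2}\Big)^2+\frac\Lambda2\Big(1+\frac{\nu-1}{\omega^2}\Big)^2+\frac{\Lambda(\Lambda-2)}{2\omega^4}.$$
Only the classical viscosity $\eta(0)$ enters, however degenerate the center of the cloud may be.

The surface modes $\boldsymbol\xi\propto\nabla(r^\ell Y)$ with $\omega^2=\ell$ solve (8) for every $g$. For $\ell\ge2$, Eq. (33) reduces to
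$$\Gamma\simeq\frac{\varepsilon\,\eta(0)\,(\ell-1)\,(2\mathcal L)^{\ell-1/2}}{\int_0^\infty nr^{2\ell}dr}.$$
The case $\ell=2$ is the law anticipated in Ref. [4].

For radial modes, (8) gives $(\omega^2+1)\int n\xi_r^2r^2dr=\int K(\nabla\cdot\boldsymbol\xi)^2r^2dr$, with $Y$ suppressed. Write $\xi_r=r\phi$, use $K=\frac53p+\frac13gn^2$ and $p'=-nr$, and integrate by parts. The result is
$$(\omega^2-4)\int n\xi_r^2r^2dr=\frac53\int p\,\phi'^2r^4dr+\frac g3\int n^2(\nabla\cdot\boldsymbol\xi)^2r^2dr .\tag{34}$$
Thus $\omega\ge2$ and $\nu\ge1$, with strict inequalities when $g>0$. The upward shift of the frequency is known [13]. It now implies $\mathcal C>0$, so the monopole mode is damped at the rate (33) for every $g>0$. The absence of monopole damping found by NG holds only when the mean field is neglected.

## V. GENERALIZATION TO A LINEAR TRAP

For $\alpha=1$ we have $q=1$, and the parameter $\sigma$ is no longer small. Consider a normal mode below Lamb's acoustic cutoff frequency, $0<\omega^2<5/12$, and put
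$$\gamma=(1-12\omega^2/5)^{1/2}.$$

### A. The tail of a mode

The matrix in (10) has the form $A_0+A_1/r+O(r^{-2})$. To order $1/r$, its eigenvalues solve $(\varkappa+2/r)(\varkappa-1)+\frac35(\omega^2+2/r)=0$. They are
$$\varkappa_\pm=\frac{1\pm\gamma}2-\frac1r\Big(1\pm\frac1{5\gamma}\Big)+O(r^{-2}).$$
Because the limiting eigenvalues are real and distinct, Levinson's theorem [14] applies. It gives two solutions asymptotic to eigenvectors of $A_0$ times
$$X_\pm=r^{-1\mp1/(5\gamma)}e^{(1\pm\gamma)r/2},\qquad nr^2X_+X_-\asymp1 .\tag{35}$$
Only the minus solution is normalizable, so $X\asymp X_-$. Since $e_1\simeq\frac12(1-\gamma)X$, we have $|b|_r\asymp X$. With $r_0=\mathcal L+O(1)$, Eq. (9) gives
$$\Gamma\asymp\varepsilon r_0^2X_0^2\asymp\varepsilon^\gamma\mathcal L^{2/(5\gamma)}.\tag{36}$$

The integral is now dominated by the last few scale heights, where hydrodynamics fails, and the argument of Section IV does not apply. We use a different one. We build two test functions that are both close to $\varphi$ but oscillate at different frequencies. A solution can follow both only by losing energy.

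### B. Test functions at two frequencies

Let $\omega'$ be either $\omega$ or $\omega+\Gamma$, and put $B'=\mathcal T-i\omega'N$. Let $\varphi'$ be the solution of $\mathcal PB'\varphi'=0$ that is regular at the origin. By the Appendix, it can be normalized so that $\varphi'-\varphi=O(\Gamma)$ in $C^1$ on $r\le r_*$.

For $r\ge r_*$, let $d(r)$ be the magnitude of the difference of the two vectors $(X,Z)$. By (35), the propagator of (10) from $r'$ to $r>r'$ is $O(X_+(r)/X_+(r'))$. Hence
$$\frac{d(r)}{X_+(r)}\lesssim\Gamma+\Gamma\int_{r_*}^r\frac{X_-+d}{X_+}\,dr' .$$
As $\Gamma r_0\to0$, Gronwall's inequality gives $d\lesssim\Gamma X_+$ for $r\le r_0$. Equations (35) and (36) give $\Gamma X_+(r_0)\asymp X_0$, so $d\lesssim X$ on this range. Moreover, the squared norm of $\varphi'-\varphi$ on $r<r_0$ is $O(\Gamma^2\varepsilon r_0^2X_+(r_0)^2)=O(\Gamma)$.

We next bring $\varphi'$ to zero across the shell $r_0<r<r_0+1$ by applying a stress. Take
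$$k=\varsigma(r-r_0)\,Y\,(v_r^2-v^2/3),$$
with $\varsigma$ smooth and supported inside $(0,1)$. Then $\mathcal Pk=0$. Let $h$ be the outward continuation of $\varphi'$ that solves $\mathcal PB'h=-\mathcal P\mathcal Tk$.

Let $h_\pm$ be the homogeneous solutions at frequency $\omega'$ whose data at $r_0$ are the eigenvectors of $A_0$ with $X=1$. Let $b_\pm=B'h_\pm$. By (12),
$$\mathcal W(h_\pm,h)\big|_{r_0+1}=\mathcal W(h_\pm,h)\big|_{r_0}+\langle b_\pm,k\rangle .\tag{37}$$
The function $h$ vanishes beyond the shell precisely when both left sides vanish.

Divide (37) by $\varepsilon r_0^2$. The first term on the right is then $O(X_0)$. As $\varepsilon\to0$, the second tends to a nonzero constant times
$$(1\pm\gamma)\int_0^1\varsigma(x)\,e^{(-1\pm\gamma)x/2}dx .$$
These two functionals are linearly independent because $0<\gamma<1$. We can therefore make both left sides vanish by taking $\varsigma$ to be a combination of two fixed functions, with coefficients $O(X_0)$.

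Put $\Phi'=h+k$, with $h=\varphi'$ for $r\le r_0$. On the shell, $\Phi'$ and its derivatives are $O(X_0)$ and $n\asymp\varepsilon$. Equations (4) and (36) then give
$$\mathcal PB'\Phi'=0,\qquad\|B'\Phi'\|_*^2+\mathcal D(\Phi')+\|\Phi'-\varphi\|^2\lesssim\Gamma .\tag{38}$$

### C. The damping time

Let $\psi$ solve (1) with $\psi(0)=\varphi$. Define the mode amplitude $A(t)=\langle\varphi,N\psi(t)\rangle$, and let $\tau$ be the first time at which $|A|=1/e$. From (1), (4) and (38),
$$\Big|\frac d{dt}\Big(e^{i\omega't}\langle\Phi',N\psi\rangle\Big)\Big|=\big|\langle B'\Phi',\psi\rangle-\varepsilon^{-1}\langle\Phi',\hat L\psi\rangle\big|\lesssim\big(\Gamma\mathcal D(\psi)\big)^{1/2}.$$
Integrating over an interval of length $t_1$ and replacing $\Phi'$ by $\varphi$, we obtain
$$\big|e^{i\omega't_1}A(t+t_1)-A(t)\big|\lesssim\Big(\Gamma t_1\int_t^{t+t_1}\mathcal D(\psi)\,dt'\Big)^{1/2}+\Gamma^{1/2}.\tag{39}$$
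By (3), the integral of $\mathcal D(\psi)$ over all times is at most $1/2$.

Taking $t=0$ in (39) shows that $\tau\gtrsim1/\Gamma$.

For the opposite bound, take $t_1=\pi/\Gamma$. The factors $e^{i\omega't_1}$ for the two frequencies are then opposite in sign. Adding the two inequalities eliminates $A(t+t_1)$ and leaves
$$|A(t)|\lesssim\Big(\int_t^{t+\pi/\Gamma}\mathcal D(\psi)\,dt'\Big)^{1/2}+\Gamma^{1/2}.$$
For small $\varepsilon$, every interval of length $\pi/\Gamma$ that starts before $\tau$ thus dissipates a fixed amount of energy. Only a bounded number of disjoint intervals can do so, and hence $\tau\lesssim1/\Gamma$. This proves our second result.

**Result 2.** *Let $\alpha=1$ and let $\varphi$ be any normal mode with $0<\omega^2<5/12$. As $\varepsilon\to0$, its damping time under (1) satisfies*
$$\tau^{-1}\asymp\varepsilon^{\gamma}\,[\ln(1/\varepsilon)]^{2/(5\gamma)},\qquad\gamma=(1-12\omega^2/5)^{1/2}.\tag{40}$$

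Here the cutoff formula has the right order but cannot fix the coefficient, since moving $r_0$ by one scale height multiplies it by $e^{1-\gamma}$.

### D. Radial modes

For $\ell=0$, the function $\Upsilon=rK^{1/2}\xi_r$ obeys a Schrödinger equation. In the tail, up to exponentially small terms, it is
$$-\Upsilon''+\Big(\frac2{r^2}-\frac1{5r}\Big)\Upsilon=-\frac{\gamma^2}4\,\Upsilon .\tag{41}$$
The attractive Coulomb term makes this equation oscillatory at $\gamma=0$. By Sturm's theory there are infinitely many radial modes accumulating at $\omega^2=5/12$. Every such trap therefore has modes with arbitrarily small exponent $\gamma$.

For a classical gas with $g=0$ in the cone $U_0=r$, Eq. (41) holds exactly at all $r$. Its regular solution makes $\xi_r/r$ analytic in $r$ and $\omega$, so $\nabla\mathbf u$ and $\nabla\theta$ are bounded at the origin. This is all that the proof above requires there.

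The hydrogen spectrum gives $\gamma=1/(5i)$ for $i=2,3,\dots$. The breathing mode has $\xi_r\propto re^{9r/20}$ and $\omega^2=33/80$, and
$$\tau^{-1}\asymp\varepsilon^{1/10}\,[\ln(1/\varepsilon)]^4 .$$
The energy of this mode is concentrated near $r=40$. It becomes hydrodynamic only when $\ln(1/\varepsilon)$ is well above that value.

## VI. CONCLUDING REMARKS

We have derived the hydrodynamic damping of a trapped normal Bose gas from the kinetic equation, with the dilute tail included. For $\alpha>1$ the dissipation is spread over many scale heights. This is why the cutoff formula is asymptotically exact and insensitive to the precise cutoff. For $\alpha=1$ the dissipation integral is dominated by the edge of the collisional region, and the rate is a fractional power of the Knudsen number. Outside the harmonic case, the damping thus exceeds the viscous scale $\varepsilon$ by more than any power of $\ln(1/\varepsilon)$, except for radial modes with $\alpha>2$.

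The results concern linear oscillations in spherical traps above $T_{\rm BEC}$, and the asymptotic forms may be approached slowly. Equation (30) bounds the absolute error, so it is compatible with a small algebraic tail at late times and fixed $\varepsilon$ [8]. For the linear trap we have determined the order of the damping time, but not its coefficient or the shape of the decay. Those require the solution of a kinetic boundary-layer problem. Anisotropic traps and the condensed phase are not treated here.

## APPENDIX

We solve (8) with a smooth source of degree $\ell$ and prove the bounds used in Section IV.

**The center.** The first two of Eqs. (8) express $\delta n$ through $\delta p$, $\boldsymbol\xi$ and the sources. The third then becomes
$$\big[\omega^2n+\nabla U_0\otimes(\nabla n-n\nabla p/K)\big]\boldsymbol\xi=\nabla\delta p+\frac nK\,\delta p\,\nabla U_0+\text{sources}.$$
The matrix on the left is symmetric, and positive definite near the origin. Substitution into the second equation gives an elliptic equation for $\delta p$ with smooth coefficients.

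On a small ball its Dirichlet problem has a unique smooth solution. This solution depends smoothly on $\omega$ and has the same angular symmetry as the data. Outside the ball, (8) is a regular system of ordinary differential equations for $\xi_r$ and $\delta p$.

It follows that the regular homogeneous solution is unique up to a factor and can be chosen smooth in $\omega$. Also, every smooth $S$ admits a smooth solution $h^\circ$ whose $C^1$ norm on $r\le r_*$ is bounded by a multiple of $|S|_{\rm core}$. Here $|S|_{\rm core}$ denotes a norm of the moments of $S$ on that ball, containing a fixed number of derivatives.

**Compact support.** Suppose $S=0$ for $r\ge r_c$ and $\langle\varphi,S\rangle=0$. Since $(b,h^\circ)_x=0$, Eq. (12) gives $\mathcal W(\varphi,h^\circ)=0$ at $r_c$. So $h^\circ$ is a multiple of $\varphi$ for $r\ge r_c$. Subtracting that multiple gives a smooth solution $h$ that vanishes there.

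**Bounds for $\alpha>1$.** For $r\ge r_*$ define the size of the source by
$$s=\frac{|F_r|}{nq}+\sum_{Q\in\{S_n,S_p,F_h\}}\Big(\Big|\frac Qn\Big|+\Big|\frac d{dy}\frac Qn\Big|\Big),\tag{A1}$$
and put
$$\bar s(y)=s(y)+\int_y^\infty e^{-(y'-y)/2}s(y')\,dy',\qquad c_S=\int_{y_*}^\infty\frac sX\,dy+|S|_{\rm core}.\tag{A2}$$
Write the variables of $h$ as $X_h=cX$ and $Z_h=cZ+w$. Equation (10) and the Riccati equation give
$$\frac{dw}{dy}=(a_{22}-\rho a_{12})w+s_2-\rho s_1,\qquad\frac{dc}{dy}=\frac{a_{12}w+s_1}X .$$
Choose $r_*$ so large that $a_{22}-\rho a_{12}\ge\frac12$ and $|d\ln X/dy|\le\frac14$ beyond it. Both $c$ and $w$ vanish at $r_c$, and $|s_1|+|s_2|\lesssim s$. Integrating inward gives
$$|w|+\Big|\frac{dw}{dy}\Big|+X\Big|\frac{dc}{dy}\Big|\lesssim\bar s,\qquad|c|\lesssim c_S .$$

The coefficients of the hydrodynamic function $h-c\varphi$ are linear combinations of $w$, $S_n/n$, $S_p/n$ and $F_h/n$. The factors in these combinations, and their $y$-derivatives, are bounded. Hence $|h-c\varphi|_r\lesssim\bar s$ and $|\mathcal T(h-c\varphi)|_r\lesssim q\bar s$. In addition,
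$$(1-\mathcal P)\mathcal T(c\varphi)=cb+q\frac{dc}{dy}(1-\mathcal P)(v_r\varphi),$$
and the last term is $O(q\bar s)$ by (18).

On $r\le r_*$, comparison with $h^\circ$ at $r_*$ shows that $h=c(r_*)\varphi+O(|S|_{\rm core})$ in $C^1$. Combining these estimates with (4), (6) and $I(r_c)\gtrsim1$, we obtain
$$\|h\|^2\lesssim c_S^2+\int_{r_*}^{r_c}n\bar s^2r^2dr,\qquad\|(1-\mathcal P)\mathcal Th\|_*^2\lesssim\varepsilon c_S^2I(r_c)+\varepsilon\int_{r_*}^{r_c}q^2\bar s^2r^2dr,\tag{A3}$$
with constants independent of $r_c$.
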